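\documentclass[12pt, journal, onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{Remark}{\it Remark}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\theRemark}{\arabic{section}.\arabic{Remark}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Two-Disk Proof of the Spatial Throughput Characterization for Threshold-Based Opportunistic Spectrum Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the results of Song, Yin, Liu and Zhang on the spatial opportunity, coverage probability and spatial throughput of a cognitive radio network with threshold-based spectrum access. Sensing is represented by one random disk. Under Rayleigh fading, outage due to the aggregate interference is represented exactly by a second one. The effect of the access protocol is then the mean area of an intersection of two disks. Concentric disks give the exact coverage formula. All the coverage bounds follow from the triangle inequality and from the fact that an intersection is no larger than the smaller disk. The hypotheses and constants are those of the original theorems. The same argument supplies an upper bound absent from the original analysis and proves a comparison of the two protocols that had been observed numerically.
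\end{abstract}

\section{Introduction}
In a cognitive radio (CR) network with opportunistic spectrum access (OSA), a secondary transmitter (ST) may send to its secondary receiver (SR) only when it senses no primary activity nearby. The active STs therefore depend on the positions of the primary transmitters (PTs) and primary receivers (PRs). Accounting for this dependence is the central difficulty in computing the throughput of either network.

Stochastic geometry offers several approaches. In \cite{Lee}, Lee and Haenggi bounded and approximated the outage probabilities when primary users are protected by exclusion regions of fixed radius. In \cite{PHP}, Yazdanshenasan \textit{et al.} obtained tighter interference bounds for the resulting Poisson hole process. In \cite{Nguyen}, Nguyen and Baccelli analyzed CR networks governed by carrier sensing. In \cite{Song}, Song \textit{et al.} considered the two protocols that concern us here.

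\subsubsection{\textbf{Primary Receiver Assisted (PRA) Protocol}}
The active PRs emit beacons. An ST stays silent if any beacon reaches it with power above a threshold $N_{ra}$.

\subsubsection{\textbf{Primary Transmitter Assisted (PTA) Protocol}}
The active PTs emit pilots. An ST stays silent if any pilot reaches it with power above a threshold $N_{ta}$.

The main result of \cite{Song} is the characterization of both networks under both protocols, stated there as Theorems 3.1, 4.1, 4.2, 5.1 and 5.2. Its proof uses nine lemmas on the densities of users on circles about various centers. The hardest step compares a ``pseudo interference'' at two locations by cutting the plane into squares, pairing them by reflection, and passing to a limit \cite[Appendix C]{Song}. That argument is needed three times, in Lemmas 4.3, 5.3 and 5.6 of \cite{Song}. We know of no later simplification. Our contributions are the following.
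\begin{itemize}
\item We prove all five theorems, with the same hypotheses and constants, from the Poisson void probability. The reflection argument and the circle-by-circle density estimates are replaced by one elementary inequality for two disks, namely (\ref{disks}). The three secondary coverage bounds of \cite{Song} come from a single calculation.
\item With no further work, we obtain an upper bound on the secondary coverage probability under PRA. We also show that, at equal thresholds, PRA gives strictly better primary coverage than PTA.
\end{itemize}
The coverage theorems of \cite{Song} are stated under two Poisson approximations, recalled below as Assumptions 1 and 2. Our coverage results, including the two additions, are under the same assumptions. No lemma of \cite{Song} is used.

The work closest in method is that of Banaei \textit{et al.} \cite{Banaei}, where the harmful interferers are those in an interference disk but outside a sensing disk. Their disks have fixed radii and are part of the model, whereas ours are random and reproduce exactly the success probability under aggregate interference. The other ingredients also have precedents. Haenggi \cite{Haenggi} absorbed fading into the geometry, as our sensing radius does. Our outage radius is a reading, through independent exponential variables, of the product formula for Rayleigh fading used by Baccelli \textit{et al.} \cite{Aloha}. Guo \textit{et al.} \cite{Guo} noted that the success probability in a homogeneous Poisson network has the form of a void probability, and Wildman and Weber \cite{Wildman} measured how well a fixed empty disk predicts success. Finally, bounding an intersection by the smaller set is the idea of the classical proof of the Hardy--Littlewood rearrangement inequality \cite[Theorem 3.4]{Lieb}, although we do not need that theorem.

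Section II sets up the model, and Section III computes the spatial opportunity. Sections IV and V treat the primary and secondary networks, and Section VI concludes. Two short computations are placed in the appendices. Table~\ref{notation} lists the main symbols.

\begin{table}[h]
\footnotesize
\caption{Symbol Notation}\label{notation}
\centering
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$\mu_p$, $\lambda_0$, $\lambda_s$ & Density of active PTs, of all STs, of active STs\\
$P_i$, $d_i$, $\theta_i$ & Power, link length and SIR target in network $i\in\{p,s\}$\\
$\delta$, $\nu$ & $2/\alpha$ and $N/P_p$, where $N$ is $N_{ra}$ or $N_{ta}$\\
$B(z,r)$, $|A|$, $o$ & Open disk with center $z$ and radius $r$, area of $A$, origin\\
$S$, $J$ & Sensing radius, outage radius\\
\hline
\end{tabular}
\end{table}

\section{Model and Metric}
\subsection{System Model}
We use the model of \cite{Song}. The active PTs and the STs form independent homogeneous Poisson point processes (PPPs) on $\mathbb{R}^2$, with densities $\mu_p$ and $\lambda_0$. A transmitter of network $i\in\{p,s\}$ has power $P_i$, and its receiver lies at distance $d_i$ in an independent uniform direction. Two nodes at distance $d$ have channel gain $hd^{-\alpha}$, where $\alpha>2$ and the fading coefficient $h$ is exponential with mean one. Different pairs of nodes have independent coefficients. A given pair has the same coefficient in both directions, for sensing and for data. There is no noise.

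Beacons and pilots have power $P_p$. Let $N$ be the threshold of the protocol in use, and put $\nu=N/P_p$ and $\delta=2/\alpha$. A primary link whose PT is at $x$ is sensed through the node at $x+v$, where $v=0$ under PTA and $v$ is the displacement from PT to PR under PRA. This link silences an ST at $y$ when $P_ph\|x+v-y\|^{-\alpha}>N$, that is, when
\begin{equation}\label{sense}
x\in B(y-v,S),\qquad S=(h/\nu)^{1/\alpha}.
\end{equation}
We call $S$ the \emph{sensing radius}. It satisfies
\begin{equation}\label{Slaw}
\Pr\{S>u\}=e^{-\nu u^\alpha},\qquad K:=\pi\E[S^2]=\pi\Gamma(1+\delta)\nu^{-\delta}.
\end{equation}

Two standard facts about PPPs will be used. The first is the Slivnyak--Mecke theorem \cite{Last}: the network seen from a typical link is the original network with that link added independently. Likewise, the density of active STs at $y$ is $\lambda_0$ times the probability that an ST added at $y$ is active.

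The second is the marking theorem \cite{Kingman}. Let each point $x_n$ of a PPP of density $\rho(x)$ carry an independent copy $(A_n,A_n')$ of a pair of random sets $(A,A')$ with finite mean areas. Then the number of points with $x_n\in A_n$ is Poisson with mean $\int\rho(x)\Pr\{x\in A\}\dd x$. Moreover, the numbers of points satisfying the disjoint conditions $x_n\in A_n\setminus A_n'$ and $x_n\in A_n'$ are independent. For constant $\rho$, it follows that
\begin{equation}\label{void}
\begin{split}
\Pr\{x_n\notin A_n\ \forall n\mid x_n\notin A_n'\ \forall n\}
&=\Pr\{x_n\notin A_n\setminus A_n'\ \forall n\}\\
&=\exp\{-\rho\,\E|A|+\rho\,\E|A\cap A'|\}.
\end{split}
\end{equation}

\subsection{Performance Metric}
\textbf{Spatial Opportunity:} $Q$ is the probability that an ST at a given location is not silenced.

\textbf{Coverage Probability:} $\tau_i$ is the probability that the signal-to-interference ratio (SIR) of a typical active link of network $i$ is at least $\theta_i$.

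\textbf{Spatial Throughput:} $C_p=\mu_p\tau_p$ and $C_s=\lambda_0Q\tau_s$.

We add the superscript $ra$ or $ta$ when the protocol matters.

\section{Spatial Opportunity}
\begin{theorem}[{\cite[Theorem 3.1]{Song}}]\label{thmQ}
Under either protocol,
\begin{equation}
Q=e^{-\mu_pK}=\exp\left\{-\frac{2\pi\mu_p}{\alpha}\,\Gamma\!\left(\frac2\alpha\right)\left(\frac{P_p}{N}\right)^{2/\alpha}\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Apply (\ref{void}) to the PTs, with $A$ the disk in (\ref{sense}) and $A'=\emptyset$.
\end{IEEEproof}

The active STs thus have density $\lambda_s=\lambda_0Q$.

\section{Coverage Probability in Primary Network}
\subsection{Conditional Distribution of Active STs}
Add a typical primary link with its PR at $o$, and let $z$ be the position of its sensed node. Thus $z=o$ under PRA, and $\|z\|=d_p$ under PTA. An ST at $y$ escapes being silenced by this link when $y\notin B(z,S)$. Independently, it escapes all other links with probability $Q$. The active STs therefore have density $\lambda_s\Pr\{y\notin B(z,S)\}$ at $y$.

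\begin{assumption}[\cite{Song}]
Given the typical primary link, the active STs form a PPP with this density, independent of the other active PTs.\footnote{In \cite{Song}, both assumptions are phrased circle by circle and applied through the generating functional of the planar PPP described here.}
\end{assumption}

As in \cite[Appendices B and D]{Song}, the coefficients $g$ from these STs to $o$ are independent and have the laws dictated by the protocol. They are unit exponential under PTA, and unit exponential conditioned on $g\le\nu\|y\|^\alpha$ under PRA. By the marking theorem, we can generate the STs and their coefficients as follows:
\begin{quote}
Take a homogeneous PPP of density $\lambda_s$. Mark each point with unit exponentials $(h,g)$, which are \emph{equal under PRA} and \emph{independent under PTA}. Delete each point that lies in its own disk $B(z,S)$, where $S=(h/\nu)^{1/\alpha}$.
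\end{quote}

We next describe outage by disks as well. For a receiver of network $i$ and an interferer of network $j$, put
\begin{equation}
a_{ij}=\theta_id_i^\alpha\frac{P_j}{P_i},\qquad\text{and let}\qquad \kappa=\frac{2\pi^2}{\alpha\sin(2\pi/\alpha)}.
\end{equation}

\begin{lemma}\label{lemJ}
Consider a receiver of network $i$ at $o$, with any random set of interferers that is independent, together with its fading, of the fading of the desired link. Give each interferer of network $j$ the \emph{outage radius}
\[
J=(ag/\xi)^{1/\alpha},\qquad a=a_{ij},
\]
where $g$ is its fading coefficient to $o$ and $\xi$ is a fresh unit exponential variable. Then the coverage probability equals the probability that no interferer lies in its own disk $B(o,J)$. When $g$ is unit exponential,
\begin{equation}\label{Jlaw}
\Pr\{J>u\}=\frac{1}{1+u^\alpha/a},\qquad \pi\E[J^2]=\kappa a^\delta.
\end{equation}
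\end{lemma}
\begin{IEEEproof}
See Appendix \ref{appJ}.
\end{IEEEproof}

The factor that all the coverage formulas have in common is
\begin{equation}
L_i(\lambda)=\exp\left\{-\kappa\left(\mu_pa_{ip}^\delta+\lambda a_{is}^\delta\right)\right\}
=\exp\left\{-\kappa\,\theta_i^\delta d_i^2\,\frac{\mu_pP_p^\delta+\lambda P_s^\delta}{P_i^\delta}\right\}.
\end{equation}
By Lemma \ref{lemJ} and Assumption 1, $\tau_p$ is the product of two probabilities. The first is that no other PT lies in its outage disk. The second is that no point of the marked PPP above lies in its set $B(o,J)\setminus B(z,S)$. Evaluating both by (\ref{void}) and (\ref{Jlaw}) gives
\begin{equation}\label{primary}
\tau_p=L_p(\lambda_s)\exp\big\{\lambda_s\,\E|B(o,J)\cap B(z,S)|\big\},
\end{equation}
where $J$ has parameter $a_{ps}$. Only the mean overlap remains to be found.

\subsection{Coverage Probability with PRA Protocol}
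Under PRA the two disks are concentric, and their mean overlap can be computed exactly.

\begin{theorem}[{\cite[Theorem 4.1]{Song}}]\label{thmPRA}
Under Assumption 1, with $a=a_{ps}$,
\begin{equation}\label{pra}
\tau_p^{ra}=L_p(\lambda_s)\,e^{\lambda_sK}
\exp\left\{-2\pi\lambda_s\int_0^\infty\frac{u^\alpha/a}{1+u^\alpha/a}\,e^{-a\nu-\nu u^\alpha}u\dd u\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appPRA}.
\end{IEEEproof}

\subsection{Coverage Probability with PTA Protocol}
For disks with different centers we use the following lemma. Define
\begin{equation}
M_a(D)=2\pi\int_0^\infty\frac{e^{-\nu(u+D)^\alpha}}{1+u^\alpha/a}\,u\dd u.
\end{equation}

\begin{lemma}\label{lemD}
If two disks have radii $r$ and $s$, and their centers are at most $D$ apart, then the area $W$ of their intersection satisfies
\begin{equation}\label{disks}
\pi\min\{r,(s-D)_+\}^2\le W\le\pi\min\{r,s\}^2,
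\end{equation}
where $t_+=\max\{t,0\}$. In particular, if the radii are independent variables $J$ and $S$ distributed as in (\ref{Jlaw}) and (\ref{Slaw}), then for any fixed or random centers at most $D$ apart,
\begin{equation}\label{mean}
M_a(D)\le\E[W]\le M_a(0).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The intersection lies in the smaller disk. By the triangle inequality, it contains the disk of radius $\min\{r,(s-D)_+\}$ about the first center. This proves (\ref{disks}). Now take means, using $\E[X^2]=2\int_0^\infty\Pr\{X>u\}u\dd u$ for $X\geq0$. The left side becomes $2\pi\int_0^\infty\Pr\{J>u\}\Pr\{S>u+D\}u\dd u=M_a(D)$, and the right side is the case $D=0$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem 4.2]{Song}}]\label{thmPTA}
Under Assumption 1, with $a=a_{ps}$,
\begin{equation}\label{pta}
L_p(\lambda_s)\,e^{\lambda_sM_a(d_p)}\le\tau_p^{ta}\le L_p(\lambda_s)\,e^{\lambda_sM_a(0)}.
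\end{equation}
\end{theorem}
\begin{IEEEproof}
Under PTA, $J$ and $S$ are independent and $\|z\|=d_p$. Insert (\ref{mean}) into (\ref{primary}).
\end{IEEEproof}

\begin{Remark}
Multiplying (\ref{pra}) and (\ref{pta}) by $\mu_p$ gives the primary spatial throughput results of \cite{Song}.
\end{Remark}

\begin{Remark}
Replacing $e^{-a\nu}$ by $1$ in (\ref{pra}) strictly decreases the right side and turns it into the upper bound in (\ref{pta}), because $K=2\pi\int_0^\infty e^{-\nu u^\alpha}u\dd u$. Hence, under Assumption 1, $\tau_p^{ra}>\tau_p^{ta}$ whenever $N_{ra}=N_{ta}$. This ordering is a numerical observation in \cite[Section VI]{Song}.
\end{Remark}

\section{Coverage Probability in Secondary Network}
\subsection{Conditional Distributions of Active PTs and STs}
Add a secondary link with its SR at $o$ and its ST at $t$, where $\|t\|=d_s$. It becomes the typical \emph{active} link when we condition on the event $H$ that its ST is not silenced. By (\ref{sense}), $H$ says that no PT lies in its own disk
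\[
A'=B(t-v,S).
\]
This is the conditioning in (\ref{void}), so the PTs need no further description.

\begin{lemma}\label{lemB}
Given $H$, the density $\lambda(y)$ of the other active STs satisfies $\lambda_s\le\lambda(y)\le\beta\lambda_s$, where
\begin{equation}
\beta=\exp\left\{\pi\mu_p\Gamma(1+\delta)(2\nu)^{-\delta}\right\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Each primary link has a sensing radius $S'$ toward an ST at $y\ne t$, independent of its radius $S$ toward $t$. By (\ref{void}) with $A=B(y-v,S')$,
\[
\lambda(y)=\lambda_0\,e^{-\mu_pK+\mu_p\E|A\cap A'|}=\lambda_s\,e^{\mu_p\E|A\cap A'|}.
\]
By (\ref{disks}), $0\le|A\cap A'|\le\pi\min\{S,S'\}^2$. The minimum has tail $e^{-2\nu u^\alpha}$, so (\ref{Slaw}) with $2\nu$ in place of $\nu$ gives the claim.
\end{IEEEproof}

\begin{assumption}[\cite{Song}]
Given the typical active secondary link, the other active STs form a PPP with density $\lambda(y)$, independent of the active PTs.
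\end{assumption}

\subsection{Coverage Probability with PRA and PTA Protocols}
\begin{theorem}\label{thmS}
Let $D=d_s+d_p$ under PRA and $D=d_s$ under PTA. Under Assumption 2, with $a=a_{sp}$,
\begin{equation}\label{secondary}
L_s(\beta\lambda_s)\,e^{\mu_pM_a(D)}\le\tau_s\le L_s(\lambda_s)\,e^{\mu_pM_a(0)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The SR takes no part in sensing, so all coefficients to $o$ are unit exponentials independent of the sensing radii. By Lemma \ref{lemJ} and Assumption 2, $\tau_s$ is the product of the probabilities, given $H$, that no PT and that no other active ST lies in its outage disk.

By (\ref{void}), the probability for the PTs is
\[
\exp\left\{-\mu_p\kappa a_{sp}^\delta+\mu_p\,\E|B(o,J)\cap B(t-v,S)|\right\}.
\]
Since $\|t-v\|\le D$, the mean overlap lies between $M_a(D)$ and $M_a(0)$ by (\ref{mean}).

The probability for the STs is $\exp\{-\int\lambda(y)\Pr\{J'>\|y\|\}\dd y\}$, where the outage radius $J'$ has parameter $a_{ss}$. By Lemma \ref{lemB} and (\ref{Jlaw}), the integral lies between $\lambda_s\kappa a_{ss}^\delta$ and $\beta\lambda_s\kappa a_{ss}^\delta$. Multiplying the two probabilities gives (\ref{secondary}).
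\end{IEEEproof}

\begin{Remark}
The lower bound for PRA is \cite[Theorem 5.1]{Song}, and the two bounds for PTA are \cite[Theorem 5.2]{Song}. The upper bound for PRA does not appear in \cite{Song}. It needs no extra argument here, because the right side of (\ref{disks}) does not depend on the centers.
\end{Remark}

\begin{Remark}
Multiplying (\ref{secondary}) by $\lambda_0Q$, with $Q$ from Theorem \ref{thmQ}, bounds the secondary spatial throughput under both protocols.
\end{Remark}

\section{Conclusion}
We have rederived the full throughput characterization of \cite{Song} by giving each interferer a sensing radius and an outage radius. The spatial opportunity, the conditional density of the STs and the coverage probabilities all reduce to Poisson void probabilities, and every bound comes from the two-disk inequality (\ref{disks}). The accuracy of Assumptions 1 and 2, which \cite{Song} tests by simulation, is a separate question that we have not addressed.

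\appendices
\section{Proof of Lemma \ref{lemJ}}\label{appJ}
\begin{IEEEproof}
Condition on the positions $x_n$, coefficients $g_n$ and parameters $a_n$ of the interferers, and put $b_n=a_ng_n\|x_n\|^{-\alpha}$. The link is covered when its own coefficient $h_0$ is at least $\sum_nb_n$. Since $h_0$ and the $\xi_n$ are independent unit exponentials,
\[
\Pr\Big\{h_0\ge\sum_nb_n\Big\}=\prod_ne^{-b_n}=\Pr\{\xi_n\ge b_n\ \forall n\}=\Pr\{\|x_n\|\ge J_n\ \forall n\}.
\]
Averaging over the interferers proves the first claim. When $g$ is unit exponential, $\Pr\{J>u\}=\E[e^{-\xi u^\alpha/a}]=(1+u^\alpha/a)^{-1}$. Also, by Euler's reflection formula,
\[
\pi\E[J^2]=\pi a^\delta\,\E[g^\delta]\,\E[\xi^{-\delta}]=\pi a^\delta\,\Gamma(1+\delta)\Gamma(1-\delta)=\frac{\pi^2\delta}{\sin\pi\delta}\,a^\delta=\kappa a^\delta.
\]
\end{IEEEproof}

\section{Proof of Theorem \ref{thmPRA}}\label{appPRA}
\begin{IEEEproof}
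Under PRA, $z=o$ and $h=g$. A point at distance $u$ from $o$ lies in $B(o,S)\setminus B(o,J)$ exactly when $g>\nu u^\alpha$ and $\xi\ge agu^{-\alpha}$. This event has probability
\[
q(u)=\int_{\nu u^\alpha}^\infty e^{-agu^{-\alpha}}e^{-g}\dd g=\frac{u^\alpha/a}{1+u^\alpha/a}\,e^{-a\nu-\nu u^\alpha}.
\]
Hence $\E|B(o,J)\cap B(o,S)|=K-2\pi\int_0^\infty q(u)\,u\dd u$, and (\ref{primary}) becomes (\ref{pra}).
\end{IEEEproof}

\end{document}
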